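\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\R{{\mathcal R}}
\def\Of{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\w{{\mathbf w}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\res{\operatorname{res}}
\def\Cl{\operatorname{Cl}}
\def\Aut{\operatorname{Aut}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Cox rings and linear group actions]
{Cox rings of varieties with a \\ linear algebraic group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

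\begin{abstract}
Hausen and S\"u{\ss} showed that a variety with a torus action has a finitely generated Cox ring if and only if its orbit space does, and that this always holds when the orbit space is a rational curve. We determine how far these two statements extend to arbitrary connected linear algebraic groups. The first holds exactly for the orbit types that are spherical under a Levi subgroup. The second reaches further: our main result characterizes the actions without a dense orbit for which every equivariant birational model has a finitely generated Cox ring. If the general orbits have codimension one and are isomorphic to $\Omega$, the condition is that all embeddings of $\Omega$ have finitely many orbits and that a certain cyclic cover of the orbit space is rational. As examples, we treat Euclidean motion groups and a class of solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

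Throughout, $\KK$ is an algebraically closed field of characteristic zero. Given a normal complete variety $X$ with finitely generated divisor class group, one would like to decide whether its Cox ring
$$
\R(X) \ = \ \bigoplus_{[D] \in \Cl(X)} H^0(X,\Of_X(D))
$$
is finitely generated. If a torus acts on $X$, then Hausen and S\"u{\ss} \cite[Thms.~1.1, 1.2]{HS} present $\R(X)$ over the Cox ring of an orbit space $Y$. They conclude that $\R(X)$ is finitely generated exactly when $\R(Y)$ is. In particular, $\R(X)$ is finitely generated if the general orbits have codimension one \cite[Thm.~1.3]{HS}.

In this paper, the torus is replaced by an arbitrary connected linear algebraic group $G$, and we find the exact range of both finiteness statements. Fix a Levi subgroup $L \subseteq G$ and a Borel subgroup $B \subseteq L$, and set
$$
c(X) \ := \ \operatorname{trdeg}_\KK \KK(X)^B .
$$
For $c(X) \le 1$, finite generation is due to Knop \cite{Kn1}. In that range, the Cox ring or its algebra of highest weight vectors has been described by Brion \cite{Br}, Ponomareva \cite{Pon}, Langlois and Terpereau \cite{LT} and Vezier \cite{Ve}. These results see only the action of $L$. The point here is the influence of the unipotent radical.

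The \emph{orbit space} $Y = Y_G(X)$ is a normal variety with function field $\KK(X)^G$ whose prime divisors are precisely those induced by prime divisors of $X$; see Section~\ref{sec:cox}. For a torus, it is the separation used in \cite{HS}. We say that $X$ has \emph{general orbit} $\Omega$ if all orbits in a dense open subset are isomorphic to the homogeneous space~$\Omega$.

\begin{theorem}
\label{thm:orbitspace}
For a homogeneous space $\Omega$ of $G$, the following are equivalent.
\begin{enumerate}
\item[(i)]
For every normal complete $G$-variety $X$ with finitely generated class group and general orbit $\Omega$, the ring $\R(X)$ is finitely generated if and only if $\R(Y)$ is.
\item[(ii)]
$B$ has a dense orbit in $\Omega$.
\end{enumerate}
If~{\rm(ii)} fails, there is a smooth projective $X$ with general orbit $\Omega$ and $\dim Y \le 2$ such that $\R(Y)$ is finitely generated and $\R(X)$ is not.
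\end{theorem}

Now let the general orbits have codimension one, so that $Y = \PP_1$. A \emph{model} of $X$ is a normal complete $G$-variety equivariantly birational to $X$. The theorems of Hausen--S\"u{\ss} and Knop apply to all models at once, and we ask which actions share this property.

Call $\Omega$ \emph{orbit-finite} if each of its normal equivariant open embeddings has only finitely many orbits. For reductive $G$, this means that $\Omega$ is spherical \cite{LV,Ak}. In general it is a weaker condition; see Section~\ref{sec:ex} and compare \cite{Po}. If $X$ has general orbit $\Omega$, then it is equivariantly birational to $(\Omega \times C')/F$, where $F \subseteq \Aut^G(\Omega)$ is a finite group acting faithfully on a smooth projective curve $C'$; see Remark~\ref{rem:twist}. Let $F_0 \subseteq F$ be the subgroup acting trivially on $\KK(\Omega)^B$, and set $C := C'/F_0$.

\begin{theorem}
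\label{thm:isotrivial}
Let $X$ be a normal complete $G$-variety with finitely generated class group and general orbit $\Omega$ of codimension one. Then all models of $X$ have a finitely generated Cox ring if and only if $\Omega$ is orbit-finite and the curve $C$ is rational.
\end{theorem}

The orbits of a non-reductive group may vary in moduli, and our main result makes no assumption on them. Suppose that $c(X) = 2$, with $\KK(X)^G = \KK(x)$ and $\KK(X)^B = \KK(x,y)$. Call a divisorial valuation of $\KK(x,y)$ \emph{admissible} if it is induced by a $G$-invariant prime divisor of some model of $X$. An \emph{obstruction} for $y$ is a nonzero form
$$
\omega \ \in \ \KK(x)[y] \, dx \wedge dy
$$
such that over every point of the $x$-line $\PP_1$ there is an admissible valuation along which $\omega$ has no pole.

\begin{theorem}
\label{thm:main}
Let $X$ be a normal complete $G$-variety with finitely generated class group and without a dense orbit. Then all models of $X$ have a finitely generated Cox ring if and only if one of the following holds.
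\begin{enumerate}
\item[(i)]
$c(X) = 1$.
\item[(ii)]
$c(X) = 2$, and there are $x,y$ with $\KK(X)^G = \KK(x)$ and $\KK(X)^B = \KK(x,y)$ such that there is no obstruction for $y$.
\end{enumerate}
\end{theorem}

It is enough to test a single coordinate $y$, see Proposition~\ref{prop:necessary}. The proof also settles actions with a dense orbit and $c(X) \ne 2$. The case of a dense orbit with $c(X) = 2$ is not treated here.

In Section~\ref{sec:cox}, we extend the presentation of \cite{HS} to the semi-invariants of any connected group; this reduces the problem to the orbit space of $B$. Section~\ref{sec:val} studies invariant valuations. Its main result shows that, in the case $c(X)=2$ of Theorem~\ref{thm:isotrivial}, orbit-finiteness produces a vector field on a finite cover of this orbit space, although $G$ does not act there. Section~\ref{sec:surf} deals with ruled surfaces, and Section~\ref{sec:proofs} contains the proofs of the theorems.

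Section~\ref{sec:ex} gives applications. For the Euclidean group $\mathrm{SO}_n \ltimes \KK^n$, one-parameter families of Euclidean spaces always have a finitely generated Cox ring, whereas families of spaces of oriented hyperplanes need not. The latter example refutes the natural guess that finite generation holds whenever no model contains a two-parameter family of orbits. For a class of solvable groups, we turn Theorem~\ref{thm:main} into a numerical test on a $\QQ$-divisor on $\PP_1$.

\section{Cox rings and orbit spaces}
\label{sec:cox}

By a \emph{valuation} of a function field we mean the trivial one or a positive rational multiple of the vanishing order along a prime divisor of a normal variety with this function field. This class is stable under restriction to subfields and under extension to finite overfields \cite[App.~B]{Ti}. We identify a prime divisor with its valuation up to scaling.

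Let $X$ be a normal variety with $\Of(X)^* = \KK^*$ and finitely generated class group. Choose a homomorphism $E \mapsto f_E$ from the principal divisors to $\KK(X)^*$ with $\div(f_E) = E$. Then $\R(X)$ is spanned by the canonical sections $1_D$ of the effective divisors, and $1_D 1_{D'} = 1_{D+D'}$. For linearly equivalent $D_0, \ldots, D_n$, we have $\sum c_i 1_{D_i} = 0$ if and only if $\sum c_i f_{D_i-D_0} = 0$. Up to isomorphism, the choice does not matter \cite[Sec.~1.4]{ADHL}.

\begin{lemma}
\label{lem:forget}
Let $Y,Y'$ be two such varieties with the same function field. If every prime divisor of $Y'$ occurs on $Y$, then $\R(Y')$ is a quotient of $\R(Y)$.
\end{lemma}

\begin{proof}
Use the same functions $f_E$ on both varieties, and delete from every effective divisor of $Y$ the components not occurring on $Y'$.
\end{proof}

Now let $X$ be complete, and let a connected linear algebraic group $H$ act on $X$. Take a normal projective variety $Y_1$ with function field $\KK(X)^H$. This field is algebraically closed in $\KK(X)$, so $X \dashrightarrow Y_1$ is generically smooth with irreducible fibers. Hence, with finitely many exceptions on either side, the prime divisors of $X$ that are nontrivial on $\KK(X)^H$ correspond bijectively, with multiplicity one, to those of $Y_1$. Blowing up $Y_1$, normalizing and deleting finitely many divisors gives a normal variety $Y = Y_H(X)$ whose prime divisors are exactly the nontrivial restrictions of those of $X$. This is the \emph{orbit space}. It is unique up to isomorphism in codimension one.

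For a prime divisor $C$ of $Y$, set $\pi^*C := \sum l_D D$, where $D$ runs through the prime divisors of $X$ such that $\ord_D$ restricts to $l_D \ord_C$ with $l_D>0$. Then $\pi^* \div(f) = \div(f)$ for $f \in \KK(Y)^*$, and thus $\Of(Y) = \KK$. Choose $C_0, \ldots, C_r$ such that $\pi^*C$ is prime for all other $C$, and write $\pi^*C_i = \sum_j l_{ij}D_{ij}$. By Rosenlicht's theorem, only finitely many $H$-invariant prime divisors $E_1, \ldots, E_m$ are trivial on $\KK(Y)$. Let $\R(X)^{(H)}$ be the subalgebra spanned by the $1_D$ with $H$-invariant $D$.

For a torus, this subalgebra is all of $\R(X)$, and the next statement is \cite[Thm.~1.2]{HS}. For Borel subgroups in complexity one, compare \cite{Pon,Ve}.

\begin{proposition}
\label{prop:semiinv}
The group $\Cl(Y)$ is finitely generated. With $T_i^{l_i} := \prod_j T_{ij}^{l_{ij}}$, the assignments $1_C \mapsto 1_{\pi^*C}$, $S_k \mapsto 1_{E_k}$ and $T_{ij} \mapsto 1_{D_{ij}}$ give an isomorphism
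$$
\R(Y)[S_k, T_{ij}] \ / \ \bangle{T_i^{l_i} - 1_{C_i}; \; 0 \le i \le r}
\ \cong \ \R(X)^{(H)} .
$$
This algebra is finitely generated if and only if $\R(Y)$ is.
\end{proposition}

\begin{proof}
A rational function with $H$-invariant divisor is an eigenfunction, and its weight is trivial exactly if it lies in $\KK(Y)$. So the kernel of $\pi^* \colon \Cl(Y) \to \Cl(X)$ embeds into the character group of $H$, which gives the first claim. With the choice $f_E := f_{\pi^*E}$ on $Y$, the map $1_C \mapsto 1_{\pi^*C}$ is a ring homomorphism, injective on each homogeneous component.

Call two invariant divisors equivalent if they differ by the divisor of a function in $\KK(Y)$. Eigenfunctions of different weights are linearly independent, so $\R(X)^{(H)}$ is graded by the equivalence classes. Every effective invariant divisor is uniquely of the form $M + \pi^*C$, where $C \ge 0$ and $M$ is a nonnegative combination of the $E_k, D_{ij}$ with $M \not\ge \pi^*C_i$ for all $i$. Two such divisors are equivalent if and only if $M = M'$ and $C \sim C'$. Thus $\R(X)^{(H)}$ is a free $\R(Y)$-module on the $1_M$. The corresponding monomials form a basis of the left hand side, which proves the isomorphism. Finally, $\R(Y)$ is the Veronese subalgebra belonging to the subgroup $\Cl(Y)$ of the grading group, so it inherits finite generation. The converse is clear.
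\end{proof}

\begin{corollary}
\label{cor:borel}
Let $G$ act on $X$. Then $\R(X)$ is finitely generated if and only if $\R(Y_B(X))$ is.
\end{corollary}

\begin{proof}
The action of a finite cover of $L$ lifts to $\R(X)$, see \cite[Sec.~4.2.3]{ADHL}. The invariants of the unipotent radical of $B$ are spanned by homogeneous eigenvectors of the Borel subgroup, and so they form $\R(X)^{(B)}$. A rational algebra under a reductive group is finitely generated if and only if its invariants under a maximal unipotent subgroup are \cite[Thm.~16.2]{Gr}.
\end{proof}

If a $\QQ$-factorial projective variety has a finitely generated Cox ring, then its nef cone is generated by finitely many semiample divisors. For surfaces with finitely generated class group, the converse holds as well \cite{HK}. The following source of counterexamples is a variant of Zariski's classical construction.

\begin{lemma}
\label{lem:blowup}
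Let $X$ be smooth and projective, $D \subseteq X$ a smooth closed subvariety and $\psi \colon D \to \PP_1 \times \PP_1$ a surjective morphism. Every dense open $V \subseteq \PP_1 \times \PP_1$ contains finitely many points with smooth fibers such that the blow up of $X$ along these fibers has a non-finitely generated Cox ring.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth over $V$. A general curve $\Sigma$ of bidegree $(2,2)$ is elliptic and meets $V$, and $Z := \psi^{-1}(\Sigma)$ is smooth and irreducible. Choose an ample divisor $A$ on $X$ such that $\mathcal{I}_Z(A)$ is globally generated. Let $\Phi$ be a fiber of $Z \to \Sigma$, and let $\tau > 0$ be the largest real number such that $A|_Z - \tau\Phi$ is nef.

Fix $n > \tau$ and blow up the fibers over distinct points $b_1, \ldots, b_n \in \Sigma \cap V$. Let $E$ be the exceptional divisor. The strict transform of $Z$ is isomorphic to $Z$, it contains the base locus of $A-E$, and $E$ restricts to $\psi^*(\sum b_i)$ on it. So, for $0 \le s \le 1$, the class $A - sE$ is nef if and only if $ns \le \tau$.

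Suppose that the Cox ring is finitely generated. Then $\tau$ is rational and
$$
N \ := \ A|_Z - \tfrac{\tau}{n} \, \psi^*(b_1 + \ldots + b_n)
$$
is semiample. It is not ample, so $N \cdot \Gamma = 0$ for some curve $\Gamma \subseteq Z$, and $N$ is torsion on the normalization of $\Gamma$. As $A$ is ample, $\Gamma$ dominates $\Sigma$. Replace $b_1$ by a point $b_1'$ such that $b_1' - b_1$ is not torsion. The new $N$ has degree zero on $\Gamma$ but is not torsion there. So the new Cox ring is not finitely generated.
\end{proof}

\section{Invariant valuations}
\label{sec:val}

Let $X$ be a normal $G$-variety and $\g$ the Lie algebra of $G$. Any finitely many nontrivial $G$-invariant valuations of $\KK(X)$ are given by smooth invariant divisors on a smooth projective model: start with a projective model, blow up the centers repeatedly and resolve equivariantly. In particular, an invariant valuation satisfies
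\begin{equation}
\label{eq:tangent}
v(\xi f) \ \ge \ v(f) \qquad \text{for all } \xi \in \g, \ f \in \KK(X).
\end{equation}
Let $d(v)$ be the transcendence degree of the field of $G$-invariants in the residue field of $v$.

A homogeneous space is orbit-finite if and only if $d(v) = 0$ for all invariant $v$. Indeed, a divisor with $d(v)>0$ has infinitely many orbits. Conversely, an embedding with infinitely many orbits contains an irreducible invariant subvariety without a dense orbit, and blowing it up gives a valuation with $d(v) > 0$.

\begin{lemma}
\label{lem:twoparam}
Suppose that $\Cl(X)$ is finitely generated. If $d(v) \ge 2$ for an invariant valuation $v$, then some smooth projective model has a non-finitely generated Cox ring.
\end{lemma}

\begin{proof}
On a smooth projective model, let $D$ be a smooth divisor defining $v$, or the whole model if $v$ is trivial. There is a dominant invariant rational map $D \dashrightarrow \PP_1 \times \PP_1$. Make it a morphism by blowing up smooth invariant centers, and apply Lemma~\ref{lem:blowup}.
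\end{proof}

\begin{definition}
An invariant valuation $v$ is \emph{strict} if $v(gf - f) > v(f)$ holds for all $g \in G$ and all nonzero $f \in \KK(X)^B$.
\end{definition}

For a strict valuation, the residues of $B$-invariant functions are $G$-invariant. Moreover, differentiating $gf/f$ with respect to $g$ gives $v(\xi f) > v(f)$ for all $\xi \in \g$ and $f$ as above.

\begin{lemma}
\label{lem:strict}
Strict valuations exist. If $\KK(X)^G = \KK(x)$, then there is a strict valuation $v$, trivial on $\KK(x)$, such that $\KK(x)$ is algebraically closed in the residue field of the restriction of $v$ to $\KK(X)^B$.
\end{lemma}

\begin{proof}
Let $U^-$ be the product of the unipotent radical of $G$ with a maximal unipotent subgroup of $L$ opposite to $B$. Then $U^-B$ is dense in $G$. We may assume $X$ smooth and projective. For the first claim, set $k := \KK$ and $X_k := X$. For the second, make $x$ a morphism, set $k := \KK(x)$, and let $X_k$ be the generic fiber. It has a $k$-point, because homogeneous spaces of connected linear groups over $\KK(x)$ have one \cite[III.2.4]{Se}. In both cases, $U^-$ fixes a $k$-point of $X_k$ by Borel's theorem \cite[15.2]{Bo}.

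At this point, choose parameters $z_1, \ldots, z_n$ such that, for all $u \in U^-$, the linear part of $uz_i - z_i$ involves only the $z_j$ with $j > i$. Let $v_0$ be the monomial valuation with rational weights $1 \le v_0(z_1) < \ldots < v_0(z_n) < 2$. Then $v_0(uz_i - z_i) > v_0(z_i)$, and hence $v_0(uf - f) > v_0(f)$ for all $f \ne 0$. The residue field of $v_0$ is purely transcendental over $k$.

Following Sumihiro, see \cite[Sec.~3]{LV}, set $v(f) := v_0(hf)$ for general $h \in G$. This is an invariant valuation: it is induced by $v_0$ through the action map $G \times X \to X$. For $f \in \KK(X)^B$ and general $h$, we have $hf \in U^-f$. So $v$ and $v_0$ agree on $\KK(X)^B$. Likewise, for $g \in G$ there are $u_1,u_2 \in U^-$ with
$$
v(gf - f) \ = \ v_0(u_1f - u_2f) \ > \ v(f). \qedhere
$$
\end{proof}

The next result is the key to Theorem~\ref{thm:isotrivial}. We use the local structure theorem in the form of \cite[Thm.~2.3]{Kn2}. Fix a maximal torus $T \subseteq B$. Let $D$ be an effective $B$-invariant divisor on a smooth $L$-variety, $s$ its canonical section and $P = P_u M$ its stabilizer in $L$, where $M \supseteq T$ is the Levi factor. Then the complement of $D$ is $P_u \times Z$ with an $M$-invariant closed subvariety $Z$, and the coordinate ring of the factor $P_u$ is generated by the functions $\xi s/s$ with $\xi \in \operatorname{Lie}(L)$.

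\begin{proposition}
\label{prop:key}
Let $\Omega$ be orbit-finite with $c(\Omega) > 0$. Then $\KK(\Omega)^B = \KK(y)$, where $y$ has the following properties.
\begin{enumerate}
\item[(i)]
There is a strict valuation $v_\infty$ with $v_\infty(y) = -1$.
\item[(ii)]
For every invariant valuation $v$ there is a $\xi \in \g$ with $v(\xi y) \le 0$.
\item[(iii)]
The group $\Aut^G(\Omega)$ acts on $y$ by affine substitutions.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a strict valuation $v_\infty$. Since $d(v_\infty) = 0$, its restriction to $\KK(\Omega)^B$ has residue field $\KK$. So this restriction is nontrivial and $c(\Omega) = 1$. L\"uroth's theorem gives a generator $y$ satisfying~(i). By~\eqref{eq:tangent}, assertion~(ii) implies that no invariant valuation is centered at a finite point of the $y$-line. Applying this to the translates of $v_\infty$ under $\Aut^G(\Omega)$ gives~(iii).

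Suppose that $v$ violates~(ii). We construct an invariant valuation for which $y$ has a nonconstant invariant residue, contradicting orbit-finiteness. If $v$ is trivial on $\KK(y)$, then $v$ itself is such a valuation. So let $v$ be centered at a point $a_0$ of the $y$-line.

\medskip\noindent
\emph{Step 1: normalizations.}
All points of the $y$-line, with at most one exception, lie under a prime divisor of $\Omega$. Otherwise, some generator of $\KK(y)$ would be invertible on $\Omega$. It would then be a $G$-eigenfunction fixed by $B$, hence constant. If there is a finite exceptional point $a$, then $y-a$ vanishes along a boundary divisor of an equivariant completion. That divisor violates~(ii) as well, and we take it as $v$. Thus we may assume that $a_0 \in \{0,\infty\}$, and we may choose a prime divisor $D_a \subseteq \Omega$ over every $a \notin \{a_0,\infty\}$.

Let $I$ be the span of all $\xi_1 \cdots \xi_n y$ with $n \ge 1$ and $\xi_i \in \g$. If $a_0 = 0$, scale $v$ so that $v(y) = 1$ and set $O := \KK[y,y^{-1}]$. If $a_0 = \infty$, scale $v$ so that $v(\xi y) \ge 1$ for all $\xi$ and set $O := \KK[y]$. In both cases, \eqref{eq:tangent} gives
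\begin{equation}
\label{eq:bounds}
v \ \ge \ 1 \quad \text{and} \quad v_\infty \ > \ -1 \quad \text{on } I.
\end{equation}
The homomorphism $w := v + v_\infty \colon \KK(\Omega)^* \to \QQ$ is nonpositive on $O \setminus \{0\}$, and so it vanishes on $O^*$.

\medskip\noindent
\emph{Step 2: a slice.}
Let $D$ be the sum of the finitely many $B$-invariant prime divisors of $\Omega$ other than the $D_a$. Write $\Omega^\circ := \Omega \setminus D = P_u \times Z$ as above. Then $y$ and all elements of $I$ are regular on $\Omega^\circ$.

We have $\div(y-a) = l_aD_a + D'$ with $D'$ supported in $D$. So the $B$-weight of the canonical section of $l_aD_a$ extends to a character of $P$. A highest weight vector with this property is a $P$-eigenvector, and thus $D_a$ is $P$-invariant. Consequently, all $B$-eigenfunctions on $\Omega$ are $P$-eigenfunctions. Hence the $M$-module $\Of(\Omega^\circ)^{P_u} \cong \Of(Z)$ is spanned by $B$-eigenfunctions.

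For $f \in \Of(\Omega^\circ)$, let $\bar f$ be the $P_u$-invariant extension of $f|_Z$. Then $\bar f = \sum c_jf_j$, where the $c_j$ are regular functions on $P_u$ and the $f_j$ lie in the $P_u$-module generated by $f$. Every $G$-invariant valuation is nonnegative on the $\xi s/s$, because $s$ extends to a section not vanishing along the corresponding divisor. So it is nonnegative on the $c_j$. It follows that, for $f \in I$, the bounds~\eqref{eq:bounds} hold for $\bar f$, and then for its $T$-homogeneous components. Therefore $w$ is positive on each nonzero component.

\medskip\noindent
\emph{Step 3: a one-parameter subgroup.}
Let $l$ be a common multiple of the $l_a$. For every weight $\chi$ of a rational $B$-eigenfunction, there is an eigenfunction $e_\chi$ of weight $l\chi$ that is invertible on $\Omega^\circ$: multiply an $l$-th power by a suitable function of $y$. It is unique up to $O^*$, so $\nu(\chi) := w(e_\chi)/l$ is well defined and additive.

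If $h \in \Of(\Omega^\circ)$ is an eigenfunction of weight $\chi$, then $h^l/e_\chi \in O$, and thus $\nu(\chi) \ge w(h)$. By Step~2, the form $\nu$ is positive on all weights occurring in $f|_Z$ for $f \in I$. Hence there is a one-parameter subgroup $\lambda$ of $T$ with
\begin{equation}
\label{eq:limit}
\lim_{t \to 0} f(\lambda(t) z) \ = \ 0 \qquad \text{for all } f \in I, \ z \in Z.
\end{equation}

\medskip\noindent
\emph{Step 4: the contradiction.}
On $G \times \KK^* \times Z$, consider the rational function
$$
\Psi(g,t,z) \ := \ y(g\lambda(t)z) - y(z).
$$
Set $\Lambda := \KK(Z)[t]_{(t)}$. The function $\Psi$ vanishes for $g = e$, and by~\eqref{eq:limit} all its Taylor coefficients at $g = e$ lie in $t\Lambda$. We claim that $\ord_t \Psi > 0$. Otherwise $q_1 = t^n q_2 \Psi$ with $n \ge 0$ and $q_1,q_2 \in \Lambda \otimes \KK[G]$ not divisible by $t$. Then the Taylor series of $q_1$ vanishes modulo $t$, which is absurd.

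The map $(g,t,z) \mapsto g\lambda(t)z$ is dominant and equivariant for the left action on the first factor. So $\ord_t$ restricts to an invariant valuation of $\KK(\Omega)$. By the claim, the residue of $y$ is $y(z)$, which is nonconstant and $G$-invariant.
\end{proof}

\section{Ruled surfaces}
\label{sec:surf}

In this section there is no group action. A valuation $w$ of $\KK(x,y)$ \emph{lies over} a point $a$ of the $x$-line if $w(t) > 0$, where $t = x-a$, or $t = 1/x$ if $a = \infty$. We then normalize it by $w(t) = 1$. The \emph{standard} valuation over $a$ is that of $\{a\} \times \PP_1$. A \emph{frame} is a family $\w = (w_a)_{a \in \PP_1}$ such that $w_a$ lies over $a$ and almost all $w_a$ are standard.

On a smooth projective surface ruled over $\PP_1$, any set of fiber components that includes no whole fiber contracts to rational singularities on a $\QQ$-factorial projective surface \cite{Ar}. Thus every frame defines a $\QQ$-factorial projective surface $x \colon Y_\w \to \PP_1$ whose fibers are irreducible with valuations $w_a$, and $R^1x_*\Of = 0$. We write $S$ for the section $y = \infty$ and $\Phi$ for a fiber. A form in $\KK(x)[y] \, dx \wedge dy$ is \emph{$\w$-regular} if it has no pole along any $w_a$. These forms are the sections of the canonical sheaf over $Y_\w \setminus S$.

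\begin{proposition}
\label{prop:surface}
Let $Y$ be a normal projective surface with function field $\KK(x,y)$ on which $x$ is a morphism. Suppose that no frame $\w$ made of fiber components of $Y$ admits a nonzero $\w$-regular form. Then $\R(Y)$ is finitely generated.
\end{proposition}

\begin{proof}
Consider $Y_\w$ for one of these finitely many frames. We have $H^0(K + mS) = 0$ for all $m$, where $K$ is the canonical divisor. So $S$ is not big, and $\sigma := -S^2 \ge 0$. The divisor $N_\w := S + \sigma\Phi$ satisfies $N_\w \cdot S = 0$ and $N_\w \cdot \Phi = 1$.

Take $m>0$ such that $mS$ is Cartier and $m\sigma \in \ZZ$. Serre duality gives $H^2(-mS) = 0$. Together with $H^1(\Of) = 0$, this yields $H^1(\Of_{mS}) = 0$. Hence the degree zero bundle $\Of(mN_\w)$ is trivial on the scheme $mS$. Since $H^1(m\sigma\Phi) = 0$, a trivializing section lifts to $Y_\w$. As $m\sigma\Phi$ is base point free, so is $mN_\w$.

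It remains to show that $\Phi$ and the pullbacks of the $N_\w$ generate the nef cone of $Y$. A class orthogonal to all fiber components is a multiple of $\Phi$. So it suffices to consider a nef class $N$ with $N \cdot \Phi = 1$. For a fiber component $D$ of multiplicity $l_D$, set $\lambda_D := l_D N \cdot D \ge 0$. These numbers add up to one in each fiber. Let $\lambda_\w$ be the product of the $\lambda_D$ over the members $D$ of $\w$. The number $l_D N_\w \cdot D$ is one if $D$ belongs to $\w$, and zero otherwise. Therefore $N - \sum \lambda_\w N_\w$ is orthogonal to all fiber components, and so it equals $\beta\Phi$ for some $\beta$. Finally, $\beta = N \cdot S \ge 0$.
\end{proof}

In the opposite direction we use residues, in the manner of Abel's theorem. A criterion for rational ruled surfaces with irreducible fibers in terms of unitary monodromy is given in \cite[Thm.~1.7]{Te}.

Let $w$ lie over $a$. By the Puiseux description of valuations \cite[Ch.~4]{FJ}, there are $n \ge 1$, a Laurent polynomial $\gamma_0$ in $\tau = t^{1/n}$ and $\varrho \in \frac{1}{n}\ZZ$ such that $w$ is induced by the divisor $\tau = 0$ in the coordinates
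\begin{equation}
\label{eq:disc}
\tau, \qquad y' \ := \ (y - \gamma_0) \, t^{-\varrho}.
\end{equation}
Call a Puiseux series $\gamma$ in $t$ \emph{$w$-bounded} if $\ord_t q(\gamma) \ge w(q)$ for all $q \in \KK(x)[y]$. For example, $\gamma_0$ is $w$-bounded.

Over the local ring of $a$, the complement of the relatively ample divisor $S \subseteq Y_\w$ is the spectrum of $\{q \in \KK(x)[y]; \; w_a(q) \ge 0\}$. So a branch $y = \gamma$ over $a$ misses $S$ if and only if $\gamma$ is $w_a$-bounded.

\begin{lemma}
\label{lem:residue}
Let $\theta \in \KK(x)[y] \, dx$, and suppose that $d\theta$ has no pole along $w$. Then the coefficient of $dt/t$ in $\theta|_{y = \gamma}$ is the same for all $w$-bounded $\gamma$. We denote it by $\res_w \theta$.
\end{lemma}

\begin{proof}
The coefficient does not change under Galois conjugation of $\gamma$. So we may assume that, among the conjugates $\gamma_i$ of $\gamma_0$, the order of $\gamma - \gamma_i$ is largest for $i = 0$. Then $\ord_t(\gamma - \gamma_0) \ge \varrho$. For otherwise
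$$
\ord_t(\gamma - \gamma_i) \ \le \ \min(\varrho, \ord_t(\gamma_0 - \gamma_i)) \ = \ w(y - \gamma_i)
$$
holds for all $i$, strictly for $i = 0$, and $q = \prod (y - \gamma_i)$ contradicts boundedness. Thus $y'$ has nonnegative order on the branch $y = \gamma$.

Write $\theta = Q(\tau,y') \, dt/t$. Since $d\theta$ has no pole along $\tau = 0$, we have
\begin{equation}
\label{eq:oscillation}
Q(\tau,y') - Q(\tau,0) \ \in \ \tau \, \KK[[\tau]][y'].
\end{equation}
So the coefficient in question is the constant term of $Q(\tau,0)$.
\end{proof}

\begin{proposition}
\label{prop:abel}
Suppose that $S^2 \le 0$ on $Y_\w$ and that $\R(Y_\w)$ is finitely generated. Then $\sum_a \res_{w_a} \theta = 0$ holds for every $\theta \in \KK(x)[y] \, dx$ such that $d\theta$ is $\w$-regular.
\end{proposition}

\begin{proof}
The divisor $S - (S^2)\Phi$ is nef, hence semiample, and it has degree zero on $S$. So there is an irreducible curve disjoint from $S$. It dominates the $x$-line, say with degree $d$, and its branches over any point $a$ are $w_a$-bounded. The trace of $\theta$ along this curve is a rational one-form on $\PP_1$ with residue $d \cdot \res_{w_a}\theta$ at $a$. Apply the residue theorem.
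\end{proof}

We now describe how to alter this sum. For $a \in \KK$, $b \in \KK^*$, an integer $k \ge 1$ and a rational number $\delta > 0$, set $t := x-a$ and $z := ty^k$. Let $w(a,b,k,\delta)$ be the monomial valuation of $\KK(x,y) = \KK(y^{-1},z)$ with weight $1/k$ on $y^{-1}$ and weight $\delta$ on $z-b$. It lies over $a$.

\begin{lemma}
\label{lem:perturb}
Let $\theta = \sum_{j=1}^k p_j(x) y^j dx$, where all $p_j$ are regular at $a$, and set $w := w(a,b,k,\delta)$.
\begin{enumerate}
\item[(i)]
The form $d\theta$ has no pole along $w$, and $\res_w \theta = p_k(a) \, b$.
\item[(ii)]
Replacing a standard member $w_a$ of a frame by $w$ lowers $S^2$ by $(1-\delta)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$
d\theta \ = \ \Bigl( \sum_j j \, p_j \, y^{j-k} \Bigr) (z-b) \ \frac{dy}{y} \wedge \frac{dz}{z-b}.
$$
The sum is regular at the point $y^{-1} = z-b = 0$, the logarithmic form has a simple pole along $w$, and $z-b$ vanishes along $w$. So $d\theta$ has no pole. The series $\gamma = (b/t)^{1/k}$ parametrizes the curve $z = b$. It is $w$-bounded, because $w$ is monomial and the elements of $\KK(x)[y]$ have poles only along $y^{-1} = 0$ near that point. Substituting $\gamma$ into $\theta$ gives~(i).

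For~(ii), let $f \in \KK(x)[y]$ be monic of degree $d > 0$, and let $\Gamma_f$ be the horizontal part of its divisor of zeros. Intersecting $\div(f)$ with $S$ gives
$$
S^2 \ = \ \sum_a \kappa_a,
\qquad
\kappa_a \ := \ \frac{(\Gamma_f \cdot S)_a + w_a(f)}{d},
$$
where $(\Gamma_f \cdot S)_a$ is the local intersection number over $a$. The quotient of two monic polynomials of equal degree restricts to $1$ on $S$. Hence $\kappa_a$ is independent of $f$ and depends only on $w_a$. For the standard valuation, $f = y$ gives $\kappa_a = 0$. For $w$, take $f = y^k - b/t$. Its roots are $w$-bounded and $w(f) = \delta - 1$, so $\kappa_a = (\delta-1)/k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:orbitspace}, \ref{thm:isotrivial} and~\ref{thm:main}}
\label{sec:proofs}

In this section, $X$ is a normal complete $G$-variety with finitely generated class group. The last property is shared by all its models. By Section~\ref{sec:cox}, a one-dimensional orbit space is complete and has a finitely generated class group, so it is $\PP_1$.

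\begin{proposition}
\label{prop:necessary}
Suppose that $c(X)=2$, with $\KK(X)^G = \KK(x)$ and $\KK(X)^B = \KK(x,y)$, and that some strict valuation $v$ is trivial on $\KK(x)$ and satisfies $v(y) < 0$. If there is an obstruction for $y$, then some smooth projective model of $X$ has a non-finitely generated Cox ring.
\end{proposition}

\begin{proof}
Write the obstruction as $d\theta$ with $\theta = \sum_{j=1}^k p_j(x)y^jdx$ and $p_k \ne 0$. Almost all standard valuations are admissible, and $d\theta$ has a pole along only finitely many of them. So $d\theta$ is $\w$-regular for some frame $\w$ of admissible valuations.

Realize $v$ by a divisor $D$ on a smooth model, and let $e$ be the pole order of $y$ along $D$. Set $\delta := 1/(2ke)$. We claim that $w(a,b,k,\delta)$ is admissible for general $a$ and, given $a$, for general $b$.

Let $s$ be a local equation of $D$. At the generic point of a component of $D \cap \{x = a\}$, the functions $s$ and $t = x-a$ are parameters, $ys^e$ is a unit, and $s$ divides all $\xi y/y$ by strictness. The monomial valuation $u$ with $u(s) = 1$ and $u(t) = ke$ is invariant. The function $z = ty^k$ has a nonconstant residue for $u$. This residue is invariant, because $\xi z = kz \cdot \xi y/y$.

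Now realize $u$ by a divisor $D'$ with local equation $s'$. For general $b$, the components of $D' \cap \{z = b\}$ are invariant. At the generic point of one of them, $s'$ and $z-b$ are parameters and $y(s')^e$ is a unit. Every $g \in G$ multiplies $s'$ by a unit and changes $z$ by a multiple of $s'$. So the monomial valuation with weight $2$ on $s'$ and weight $1$ on $z-b$ is invariant. Its restriction to $\KK(x,y)$ is $2ke \cdot w(a,b,k,\delta)$, which proves the claim.

Replace $w_a$ by such a valuation at sufficiently many general points $a$. By Lemma~\ref{lem:perturb}, the form $d\theta$ stays $\w$-regular and we reach $S^2 \le 0$. Varying $b$ at one of these points, we also reach $\sum_a \res_{w_a}\theta \ne 0$. By Proposition~\ref{prop:abel}, the ring $\R(Y_\w)$ is not finitely generated.

Take a smooth projective model $X'$ on which $x$ is a morphism and all $w_a$ are induced by divisors. Every horizontal prime divisor of $Y_\w$ is induced by a divisor of $X'$ too. Indeed, it is the only horizontal zero of some function in $\KK(x,y)$, and this function has a zero on the complete generic fiber of $X' \to \PP_1$. By Lemma~\ref{lem:forget} and Corollary~\ref{cor:borel}, the ring $\R(X')$ is not finitely generated.
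\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X'$ be any model. In case~(i), we have $Y_B(X') = \PP_1$, and Corollary~\ref{cor:borel} applies. Consider case~(ii). The prime divisors of $X'$ lying over points of the $x$-line are $G$-invariant, and there is at least one over every point, since $X'$ is complete. Let $Y$ be the normal projective surface over the $x$-line whose fiber components are their restrictions to $\KK(x,y)$. By Proposition~\ref{prop:surface}, the ring $\R(Y)$ is finitely generated. All prime divisors of $Y_B(X')$ occur on $Y$. So $\R(X')$ is finitely generated by Lemma~\ref{lem:forget} and Corollary~\ref{cor:borel}.

Conversely, suppose that all models have a finitely generated Cox ring. By Lemma~\ref{lem:twoparam}, we have $d(v) \le 1$ for all invariant $v$. For the trivial valuation, this gives $\KK(X)^G = \KK(x)$. Take $v$ as in the second part of Lemma~\ref{lem:strict}. Strictness implies $d(v) \ge c(X) - 1$, and $d(v) \ge c(X)$ if $v$ is trivial on $\KK(X)^B$. So either $c(X) = 1$, or $c(X) = 2$ and $v$ defines a rational place of $\KK(X)^B$ over $\KK(x)$. In the second case, this extension has genus zero, because the geometric generic orbit is unirational. Hence $\KK(X)^B = \KK(x,y)$ with $v(y) < 0$. By Proposition~\ref{prop:necessary}, there is no obstruction for $y$.
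\end{proof}

\begin{remark}
If $X$ has a dense orbit, the same arguments show that all models have a finitely generated Cox ring for $c(X) \le 1$, and that some model does not for $c(X) \ge 3$.
\end{remark}

\begin{remark}
\label{rem:twist}
Let $X$ have general orbit $\Omega = G/H$. The points with isotropy group $H$ form, over $\KK(X)^G$, a torsor under $\Aut^G(\Omega) = N_G(H)/H$, and $X$ is birational to the twist of $\Omega$ by this torsor. By \cite[Thm.~1.1]{CGR}, every torsor under a linear algebraic $\KK$-group over an extension field of $\KK$ reduces to a finite subgroup. Passing to the stabilizer of a component gives the description $(\Omega \times C')/F$ used in the introduction. For reductive groups, compare \cite[Lemma~A]{La}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:isotrivial}]
If $\Omega$ is not orbit-finite, take an invariant divisor $D$ of an embedding that carries a nonconstant invariant rational function. The valuation of $D \times C'$ has $d \ge 2$. So does its restriction to $\KK(X)$, because the minimal polynomial of an invariant residue has invariant coefficients. Thus Lemma~\ref{lem:twoparam} applies.

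Now let $\Omega$ be orbit-finite. If $c(\Omega) = 0$, then $c(X) = 1$ and $C = \PP_1$, and we are done. Otherwise, take $y$ as in Proposition~\ref{prop:key}. After adding a constant, $y$ is an eigenfunction of the finite group $F$, and $F/F_0$ acts on it by a faithful character. Choose $h \in \KK(C)^*$ with the inverse character. Then $\KK(X)^B = \KK(x,hy)$. The valuation $v_\infty$, extended to $\Omega \times C'$, restricts to a strict valuation of $\KK(X)$ which is trivial on $\KK(x)$ and negative on $hy$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:necessary}, it remains to show that there is an obstruction for $hy$ if and only if $C$ has positive genus.

If the genus is positive, there is a regular one-form $\eta \ne 0$ on $C$ which is an $F$-eigenvector. For suitable $n \ge 0$, the form $y^n dy \wedge \eta$ is $F$-invariant. It has no pole along the curves $\{b\} \times \PP_1$ with $b \in C'$, which are induced by the invariant divisors $\Omega \times \{b\}$. Poles persist under pullback by finite maps, so the form descends to an obstruction.

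Conversely, write an obstruction as $\omega = \sum_{j=0}^n y^j dy \wedge \eta_j$, with rational one-forms $\eta_j$ on $C$ and $\eta_n \ne 0$. Let $b \in C'$. Extending a suitable invariant valuation of $\KK(X)$ and translating by $F$, we find an invariant valuation $v$ of $\KK(\Omega \times C')$ over $b$ such that $\omega$ has no pole along its restriction $w$ to $\KK(C')(y)$. Apply Proposition~\ref{prop:key}~(ii) to the restriction of $v$ to $\KK(\Omega)$ to get a $\xi$ with $v(\xi y) \le 0$. For $f \in \KK(C')(y)$, we have $\xi f = (\xi y) \, \partial_y f$, and hence
$$
w(\partial_y f) \ = \ v(\xi f) - v(\xi y) \ \ge \ w(f).
$$
So the vector field $\partial_y$ is regular along $w$. Applying its Lie derivative $n$ times to $\omega$ and then contracting with it, we see that $n! \, \eta_n$ has no pole along $w$. Thus $\eta_n$ is regular at every $b \in C'$, and therefore on $C$. So $C$ has positive genus.
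\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbitspace}]
If (ii) holds, then $\KK(X)^B = \KK(X)^G$, and (i) follows from Corollary~\ref{cor:borel}. Suppose that $c(\Omega) > 0$. If $\Omega$ is not orbit-finite, then Lemma~\ref{lem:twoparam} gives a model of $\Omega \times \PP_1$ with the desired properties.

Otherwise, take $y$ and $v_\infty$ from Proposition~\ref{prop:key}. Consider $\Omega \times \PP_1 \times \PP_1$ with coordinates $u,t$ on the last two factors, and let $\KK^*$ act by scaling $t$. The valuation
$$
\sum f_{ij}u^it^j \ \mapsto \ \min \, (v_\infty(f_{ij}) + j), \qquad f_{ij} \in \KK(\Omega),
$$
is invariant under $G \times \KK^*$. The residues of $u$ and $z := ty$ are $G$-invariant and algebraically independent. Realize the valuation by a smooth divisor $D$ on a smooth projective $(G \times \KK^*)$-model $X_1$ such that $(u,z) \colon D \to \PP_1 \times \PP_1$ is a morphism. By Lemma~\ref{lem:blowup}, blowing up the fibers over suitable general points $(u_i,z_i)$ gives a $G$-variety $X$ whose Cox ring is not finitely generated.

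We claim that all prime divisors of $Y = Y_G(X)$ that do not occur on the $(u,t)$-surface $\PP_1 \times \PP_1$ are $\KK^*$-invariant. Those induced by $X_1$ form a finite set permuted by $\KK^*$, so they are invariant. At a generic point of a blown up fiber, an equation $s$ of $D$ together with $u-u_i$ and $z-z_i$ is a system of parameters, and $t$ is a unit times a power of $s$. So the exceptional divisor induces a monomial valuation in $u-u_i$ and $t$, which proves the claim.

Hence all prime divisors of $Y$ occur on a smooth projective rational $\KK^*$-surface. By \cite[Thm.~1.3]{HS} and Lemma~\ref{lem:forget}, the ring $\R(Y)$ is finitely generated.
\end{proof}

\section{Applications and Examples}
\label{sec:ex}

We begin with a test for orbit-finiteness. It uses Knop's lifting lemma \cite[Sec.~19]{Ti}: for an $L$-invariant valuation, every $B$-invariant element of the residue field is the residue of a $B$-invariant function.

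\begin{lemma}
\label{lem:test}
Suppose that $\KK(\Omega)^B = \KK(y)$, and that $1$ is a polynomial without constant term in the functions $\xi_1 \cdots \xi_n y$, where $n \ge 1$ and $\xi_i \in \g$. Then $\Omega$ is orbit-finite.
\end{lemma}

\begin{proof}
Let $d(v) > 0$. By the lifting lemma, $v$ is trivial on $\KK(y)$ and the residue of $y$ is algebraic over the invariants, hence invariant. So $v$ is positive on all $\xi y$, and by~\eqref{eq:tangent} on all $\xi_1 \cdots \xi_n y$. This gives $v(1) > 0$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:affine}
Let $V$ be an $L$-module such that $\KK(V)^B = \KK(y)$ with a nonconstant polynomial $y$, and set $G := L \ltimes V$. Then every normal complete rational $G$-variety with general orbit $V$ of codimension one has a finitely generated Cox ring.
\end{corollary}

\begin{proof}
Some iterated partial derivative of $y$ is a nonzero constant, so $V$ is orbit-finite. Its equivariant automorphisms are translations, so $F$ is trivial. Apply Theorem~\ref{thm:isotrivial}.
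\end{proof}

The simplest case is $V = \KK$ with trivial $L$, that is, rational surfaces with an action of the additive group. There, the absence of obstructions is akin to the rationality of singularities with such an action \cite{FZ}. The corollary also covers $\mathrm{SO}_n$ on $\KK^n$ for $n \ge 2$, the group $\mathrm{SL}_n \times \mathrm{SL}_n$ on square matrices, $\mathrm{SL}_n$ on symmetric matrices and $E_6$ on $\KK^{27}$. In all these cases $c(X) = 2$, so neither \cite[Thm.~1.3]{HS} nor \cite{Kn1} applies.

\begin{example}
For $n \ge 2$, let $G = \mathrm{SO}_n \ltimes \KK^n$ act on the space of oriented hyperplanes
$$
\Omega \ = \ \{(s,y) \in \KK^n \times \KK; \; \bangle{s,s} = 1\},
\qquad
(g,b) \cdot (s,y) \ = \ (gs, \, y + \bangle{b,gs}).
$$
Then $\KK(\Omega)^B = \KK(y)$. The coordinates $s_i$ are of the form $\xi y$, and $\sum s_i^2 = 1$. So $\Omega$ is orbit-finite. Let $C \to \PP_1$ be a double cover, and let $F = \ZZ/2\ZZ$ act on $C$ by the covering involution and on $\Omega$ by $(s,y) \mapsto (-s,-y)$. The variety $(\Omega \times C)/F$ is rational by Tsen's theorem. By Theorem~\ref{thm:isotrivial}, all its models have a finitely generated Cox ring if and only if $C$ has genus zero.

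On the other hand, $d(v) \le 1$ holds for all invariant $v$, whatever the genus. Indeed, if $d(v) \ge 2$, then by the lifting lemma an extension of $v$ to $\Omega \times C$ is trivial on $\KK(C)(y)$, and $y$ has an invariant residue. This is impossible for orbit-finite $\Omega$. Thus no model contains a two-parameter family of orbits, and the converse of Lemma~\ref{lem:twoparam} fails already for threefolds.
\end{example}

Finally, we consider actions for which the isotropy groups may vary. Let $T$ be a torus with characters $\chi^{\alpha_1}, \ldots, \chi^{\alpha_n}$, where $n \ge 1$, and let $h_1, \ldots, h_n \in \KK(x)^*$. The translations of $T$ and the maps
$$
(x,s,y) \ \mapsto \ \Bigl(x, \ s, \ y + \sum_i b_i \, h_i(x) \, \chi^{\alpha_i}(s)\Bigr), \qquad b \in \KK^n,
$$
define an action of $G = T \ltimes \KK^n$ on a dense open subset of $\PP_1 \times T \times \KK$. Consider the polytope
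$$
\Delta \ := \ \Bigl\{ \lambda \in \QQ_{\ge 0}^n; \ \sum \lambda_i = 1, \ \sum \lambda_i\alpha_i = 0 \Bigr\}.
$$
If it is nonempty, define a $\QQ$-divisor $\mathfrak{D} = \sum \mathfrak{D}_a \cdot a$ on $\PP_1$ by
$$
\mathfrak{D}_a \ := \ - \min_{\lambda \in \Delta} \, \sum_i \lambda_i \ord_a(h_i).
$$

\begin{theorem}
All models of this action have a finitely generated Cox ring if and only if $\Delta \ne \emptyset$ and $\deg \lfloor k\mathfrak{D} \rfloor \ge -1$ for all $k \ge 1$.
\end{theorem}

\begin{proof}
The valuation $-\deg_y$ is strict. So we have to decide whether there is an obstruction for $y$.

Let $w$ be admissible over $a$, with data $\tau, \gamma_0, \varrho$ as in~\eqref{eq:disc}. Extend an invariant valuation inducing $w$ to the field obtained by adjoining $\tau$, compatibly with~\eqref{eq:disc}, and let $\nu(\alpha)$ be its value on $\chi^\alpha$. Applying~\eqref{eq:tangent} to $y - \gamma_0$ gives
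$$
\varrho \ \le \ \ord_a(h_i) + \nu(\alpha_i) \qquad \text{for all } i.
$$
Conversely, if $\varrho$ and a rational linear form $\nu$ satisfy these inequalities, then the monomial valuation with $t \mapsto 1$, $y \mapsto \varrho$ and $\chi^\alpha \mapsto \nu(\alpha)$ is invariant. By linear programming duality, such a $\nu$ exists if and only if $\Delta = \emptyset$ or $\varrho \le -\mathfrak{D}_a$.

Let $\theta \in \KK(x)[y] \, dx$ have leading term $y^k\eta$, where $k \ge 1$ and $\eta$ is a rational one-form on $\PP_1$. If $d\theta$ has no pole along $w$, then~\eqref{eq:oscillation} gives
$$
\ord_a(\eta) + 1 + k\varrho \ > \ 0.
$$
For $\theta = y^k\eta$ and a monomial valuation, this inequality is also sufficient. So there is an obstruction if $\Delta = \emptyset$. If $\Delta \ne \emptyset$, there is one exactly if some $k \ge 1$ and $\eta \ne 0$ satisfy $\div(\eta) \ge \lfloor k\mathfrak{D} \rfloor$. This means $\deg \lfloor k\mathfrak{D} \rfloor \le -2$.
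\end{proof}

For $\deg \mathfrak{D} > 0$, the condition of the theorem is Pinkham's criterion \cite{Pi} for the graded ring $\bigoplus_{k \ge 0} H^0(\PP_1, \Of(\lfloor k\mathfrak{D} \rfloor))$ to have a rational singularity.

\end{document}
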